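\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\oh}{{\mathcal O}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[The Pfaffian mirror theorem by hand]
{The mirror theorem for the Pfaffian Calabi-Yau threefold:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Tj\o tta's theorem that R\o dland's
Picard-Fuchs operator governs the genus zero Gromov-Witten invariants of
the Pfaffian Calabi-Yau threefold. The lines on a Pfaffian sixfold are
counted with five Segre classes. This gives two short differential
equations, which the quantum Lefschetz theorem turns into R\o dland's
operator. No localization on spaces of stable maps is carried out, and
no computer is needed.
\end{abstract}
\maketitle

\setcounter{section}{-1}

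\section{Introduction}

Let $X\subset\PP^6$ be the locus where a general skew-symmetric
$7\times7$ matrix of linear forms has rank $4$. It is a Calabi-Yau
threefold of degree $14$. Put $D=q\frac{d}{dq}$. From a candidate mirror
family, R\o dland \cite{R} obtained the Picard-Fuchs operator
\begin{equation}
\label{PF}
\begin{split}
(1-289q-57q^2+q^3)(1-3q)^2&D^4\\
+4q(3q-1)(143+57q-87q^2+3q^3)&D^3\\
+2q(-212-473q+725q^2-435q^3+27q^4)&D^2\\
+2q(-69-481q+159q^2-171q^3+18q^4)&D\\
+q(-17-202q-8q^2-54q^3+9q^4)&\,.
\end{split}
\end{equation}
Let $p$ be the hyperplane class, and define the instanton numbers $n_d$
by $\langle p,p,p\rangle^X_d=\sum_{k|d}k^3n_k$. They are recorded in the
operator
\begin{equation}
\label{qd}
D^2\frac1K D^2,\qquad K(q)=14+\sum_{d\geq1}n_dd^3\frac{q^d}{1-q^d}\,.
\end{equation}

\begin{thm}[Tj\o tta \cite{T}]
\label{main}
Let $I_0,\dots,I_3$ be a basis of solutions of \eqref{PF} such that
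$I_0-1$ and $I_1-I_0\ln q$ are power series without constant term. In
the coordinate $\tilde q=\exp(I_1/I_0)$, the four quotients $I_k/I_0$
form a basis of solutions of \eqref{qd}.
\end{thm}

We keep Tj\o tta's plan: find the quantum differential equation of the
Pfaffian Fano sixfold $Y\subset\PP^9$ from its lines and from
associativity, and then cut by three hyperplanes. In \cite{T}, $Y$ is
the zero locus of a section of a rank $15$ bundle on
$\PP^9\times G(4,7)$. This calls for a twisted extension of Kim's theorem
\cite{Kim}, a machine computation of the cohomology ring, and seven
integrals over stable maps of bidegree $(1,2)$, evaluated by Bott's
formula. A system of WDVV-relations then gives the conic invariant, and
\eqref{PF} is found as a factor of an operator of order $10$. Three
observations replace these steps.
\begin{enumerate}
\item[i)] One can work on $Y$ itself. The intersection numbers needed
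follow from the Whitney formula and from a cubic surface contained in $Y$
(Lemma~\ref{cohom}). The usual quantum Lefschetz theorem, recalled in
Section~1, then suffices.
\item[ii)] The skew forms on a line of $Y$ have a unique common isotropic
$5$-space. All the line invariants needed are therefore push-forwards
along a bundle of quadrics (Lemmas~\ref{lines} and \ref{table}).
\item[iii)] With two unknown functions instead of one, the quantum
differential equation reduces to two short equations (Lemma~\ref{two}).
After passing to $X$, the first is solved by dividing by $1-3q$, and the
second becomes \eqref{PF}.
\end{enumerate}

Describing pencils of degenerate skew forms by isotropic subspaces is a
known idea; see \cite{B}, \cite{MM} and \cite[Appendix~A]{KMM}. Tj\o tta
remarks that the line invariants involving only powers of $p$ can be
found without Bott's formula, using work of Ellingsrud, Peskine and
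Str\o mme, which we have not seen. The instanton numbers have also been
derived by physical arguments, for instance in \cite{GGW}. We know of no
earlier proof of Theorem~\ref{main} other than \cite{T}.

\section{Gromov-Witten theory}

This section lists the general facts that we quote. Let $Y$ be a smooth
complex projective variety with $H^2(Y)=\QQ p$, where $p$ is the
hyperplane class. Cohomology has rational coefficients, $H^*$ denotes its
even part, and classes in $H^{2k}$ have degree $k$.

\smallskip

\noindent{\bf Quantum product.} Let $Y_{n,d}$ be the space of
$n$-pointed genus $0$ stable maps of degree $d$, with evaluation maps
$e_i$ and cotangent classes $\psi_i$. Push-forwards use the virtual
class. The small quantum product $*$ is commutative and associative. If
$c_1(Y)=rp$, it is homogeneous for $\deg q=r$. The divisor equation gives
\[
p*a=pa+\sum_{d\geq1}dq^dA_d(a),\qquad
A_d=e_{1*}e_2^*\quad\text{on }Y_{2,d}.
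\]
Each $A_d$ is self-adjoint for the Poincar\'e pairing.

\smallskip

\noindent{\bf Differential equations.} For $a\in H^*(Y)$ put
\[
S(a)=q^p\Bigl(a+\sum_{d\geq1}q^d\,e_{1*}\frac{e_2^*a}{1-\psi_1}\Bigr),
\qquad J_Y=S(1),
\]
where $q^p=\exp(p\ln q)$, and extend $S$ linearly over $\QQ[[q]]$. The
quantum differential equation (\cite{G}, \cite[\S1.3]{P}, with $\hbar=1$)
says that
\begin{equation}
\label{qde}
DS(a)=S(p*a),\qquad a\in H^*(Y).
\end{equation}
On the threefold $X$ we have $H^*(X)=\QQ[p]/(p^4)$ and
\[
p*p=\tfrac1{14}Kp^2,\qquad p*p^2=p^3,\qquad p*p^3=0.
\]
So $D^2J_X=\frac1{14}K\,S(p^2)$ and $D^2S(p^2)=0$. Hence \eqref{qd}
annihilates $J_X$.

\smallskip

\noindent{\bf Quantum Lefschetz theorem.} Suppose that $\dim Y=6$, that
$c_1(Y)=3p$, and that $X$ is a smooth section of $Y$ by three
hyperplanes. For a series $h=\sum_{d\geq0}h_dq^{p+d}$ with
$h_d\in H^*(Y)$, put
\[
\widehat h=\sum_{d\geq0}h_d|_X\;q^{p+d}\prod_{m=1}^d(p+m)^3 .
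\]
Since $Dq^{p+d}=(p+d)q^{p+d}$, we have
\begin{equation}
\label{hat}
\widehat{Dh}=D\widehat h,\qquad \widehat{qh}=D^3(q\widehat h).
\end{equation}

\begin{thm}[{\cite[\S9, Corollary~7]{CG}; see also \cite{L}}]
\label{ql}
Write $\widehat{J_Y}=\sum_{k=0}^3I_kp^k$. Then
$J_X(\tilde q)=\widehat{J_Y}(q)/I_0$, where $\tilde q=\exp(I_1/I_0)$.
\end{thm}

\noindent The reference gives this identity after push-forward to $Y$,
which is injective on $H^*(X)$.

\section{The Pfaffian variety}

Let $\dim V=7$, and let $M\subset\PP(\wedge^2V^\vee)=\PP^{20}$ be the set
of forms of rank exactly $4$. It is a $GL(V)$-orbit of dimension $17$.
Its boundary consists of the forms of rank $2$ and has dimension $10$. A
general $\PP^9$ misses the boundary, so $Y=M\cap\PP^9$ is a smooth
projective sixfold. The Pfaffian resolution \cite[\S1]{R} gives
$\int_Yp^6=14$ and $c_1(Y)=3p$. The threefold $X$ is a general section of
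$Y$ by three hyperplanes.

Let $N\subset V\otimes\oh_Y$ be the rank $3$ bundle of kernels, let
$Q=V/N$, and put
\[
\eta=2p^2-c_2(Q).
\]
Projective bundles parametrize one-dimensional subspaces, and the total
Segre class is $s=c^{-1}$.

\begin{lem}
\label{cohom}
We have $H^2(Y)=\QQ p$, and $p^4,p^2\eta$ is a basis of $H^8(Y)$.
Moreover
\[
p^3\eta=0,\qquad \int_Yp^2\eta^2=3,\qquad
14\eta^2=3p^4-\tfrac{182}3p^2\eta .
\]
\end{lem}

\begin{proof}
The kernel map $M\to G(3,V)$ is a fibre bundle whose fibre is the
complement of a smooth quadric in $\PP^5$. This fibre is doubly covered
by an affine quadric, which is homotopy equivalent to $S^5$. So $M$ has
the Betti numbers $b_2=1$ and $b_4=2$ of the Grassmannian. Restriction
from a smooth quasi-projective variety to a general linear section of
dimension $n$ is an isomorphism on $H^i$ for $i<n$
\cite[Part~II, \S1.2]{GM}. Hence $b_2(Y)=1$ and $b_8(Y)=b_4(Y)=2$.

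The bundle $Q$ has a symplectic form with values in $\oh(1)$, so its
Chern roots can be written $u_1,u_2,p-u_1,p-u_2$. Therefore
\begin{align*}
c(Q)&=1+2p+(2p^2-\eta)+(p^3-p\eta)+c_4(Q),\\
c(N)&=1-2p+(2p^2+\eta)-(p^3+3p\eta),
\end{align*}
where the second line follows from $c(N)c(Q)=1$ in degrees at most $3$.
In degrees $4$, $5$ and $6$ the same identity gives, in turn,
\[
c_4(Q)=\eta^2+4p^2\eta,\qquad p^3\eta=0,\qquad \eta^3=p^6-9p^2\eta^2 .
\]
A general $v\in V$ is a transverse section of $Q$, vanishing at the forms
with $v$ in their kernel. The forms in $\PP^9$ that kill $v$ make up a
general $\PP^3$ of skew forms on $V/\langle v\rangle$, and $Y$ meets this
$\PP^3$ in the cubic surface defined by the Pfaffian. Thus
$\int p^2\eta^2=\int p^2c_4(Q)=3$, and $\int\eta^3=14-27=-13$. Pairing
with $p^2$ and $\eta$ now shows that $p^4,p^2\eta$ are independent, and
gives the coordinates of $\eta^2$ in this basis.
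\end{proof}

\begin{lem}
\label{lines}
For each line $\ell\subset Y$ there is a unique $5$-dimensional subspace
$W\subset V$ that is isotropic for all forms in $\ell$.
\end{lem}

\begin{proof}
Let $W$ be the span of the kernels $N_x$, $x\in\ell$. If $v\in N_x$ and
$v'\in N_y$ with $x\neq y$, then both $x$ and $y$ vanish on $(v,v')$, and
so does every form in $\ell$. By continuity this also holds for $x=y$. So
$W$ is isotropic. The bundle $W/N$ on $\ell$ has degree $2$, and the
forms embed it in $(V/W)^\vee\otimes\oh_\ell(1)$. Its rank is therefore
at least $2$, that is, $\dim W\geq5$. Finally, an isotropic subspace for
a form of rank $4$ has dimension at most $5$, and contains the kernel
when equality holds. This gives both $\dim W=5$ and uniqueness.
\end{proof}

\begin{lem}
\label{table}
On $Y$ we have $p*p=p^2$ and, for some constant $b$,
\begin{align*}
p*p^2&=p^3+17q, & p*\eta&=p\eta+2q,\\
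p*p^3&=p^4+70qp, & p*p\eta&=p^2\eta+6qp,\\
p*p^4&=p^5+q(112p^2+28\eta), & p*p^2\eta&=q(6p^2+3\eta),\\
p*p^5&=p^6+q(70p^3+28p\eta)+bq^2,\\
p*p^6&=q(17p^4+\tfrac{28}3p^2\eta)+bq^2p.
\end{align*}
\end{lem}

\begin{proof}
Since $\deg q=3$, only $A_1$ and $A_2$ contribute. The terms in $q^2$
have the stated form by homogeneity and self-adjointness. It remains to
compute $A_1$.

Let $\pi\colon\Lambda\to Y$ be the variety of pairs $(x,W)$, with $W$ a
$5$-space isotropic for $x$. It is the bundle of Lagrangian planes $W/N$
in $Q$, and its fibres are $3$-dimensional quadrics. Put $R=V/W$,
$\sigma=c_1(R)$ and $\tau=c_2(R)$. The sequence
$0\to R^\vee(1)\to Q\to R\to0$ gives
\begin{equation}
\label{eta}
\eta=p^2-p\sigma+\sigma^2-2\tau .
\end{equation}
The forms vanishing on $W$ make up the rank $11$ bundle
$F=(R^\vee\otimes V^\vee)/S^2R^\vee$, which contains $\oh(-1)$. Expanding
\[
s(F)=(1-\sigma)(1-2\sigma+4\tau)(1-\sigma+\tau)^{-7},
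\]
we find its Segre classes:
\begin{gather*}
s_1=4\sigma,\qquad s_2=9\sigma^2-3\tau,\qquad
s_3=14\sigma^3-11\sigma\tau,\\
s_4=14\sigma^4-14\sigma^2\tau,\qquad s_5=28\sigma^3\tau-28\sigma\tau^2 .
\end{gather*}

{\em Pointed lines.} The $\PP^9$-bundle $\PP(F/\oh(-1))$ over $\Lambda$
parametrizes triples $(x,W,\ell)$ with $x\in\ell\subset\PP(F_W)$. Let
$\xi$ be its relative hyperplane class. The condition that $\ell$ lie in
the linear span of $Y$ is given by $11$ equations of class $\xi$; call
their zero scheme $Z$. Forms in $F$ have rank at most $4$, so these lines
lie in $Y$, and $Z\to Y_{1,1}$ is bijective by Lemma~\ref{lines}.

Both spaces are smooth of the expected dimension $7$. Indeed, without the
restriction $x\in Y$, the triples form a flag bundle of dimension $29$
over $G(5,V)$. The space of pointed lines in $M$ is also smooth, because
$M$ is homogeneous. Each of these two maps to the Grassmannian of lines
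in $\PP^{20}$, where the lines in a general $\PP^9$ form a general
translate of a smooth subvariety of codimension $22$. Its preimages are
$Z$ and $Y_{1,1}$, which are smooth of codimension $22$ by Kleiman's
theorem \cite{Kl}. So $Y_{1,1}\simeq Z$, with virtual class
$[Z]=\xi^{11}$.

The space $Y_{2,1}$ is the universal line over $Z$. It is the
projectivization of a rank $2$ bundle with Chern roots $-p,-\xi$, so
$e_2^*p^k$ pushes forward to $\sum_{j=0}^{k-1}p^{k-1-j}\xi^j$ on $Z$. On
$\Lambda$ this becomes
\[
\sum_{j=0}^{k-1}p^{k-1-j}(s_{j+2}-ps_{j+1})=s_{k+1}-p^ks_1 .
\]
As $W$ is isotropic for the second marked point too, $e_2^*\eta$ is given
by \eqref{eta} with $e_2^*p$ in place of $p$. Using $\pi_*s_1=0$, we get
\begin{equation}
\label{A}
\begin{split}
A_1(p^k)&=\pi_*s_{k+1},\\
A_1(p^k\eta)&=\pi_*\bigl(s_{k+3}-\sigma s_{k+2}
+(\sigma^2-2\tau)s_{k+1}\bigr).
\end{split}
\end{equation}
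For $k=0,1,2$ the last bracket equals, respectively,
\[
9\sigma^3-16\sigma\tau,\qquad 9\sigma^4-24\sigma^2\tau+6\tau^2,\qquad
3\sigma^3\tau-6\sigma\tau^2 .
\]

{\em Integration over the quadrics.} Let $E$ be the kernel of the
contraction $(\wedge^2Q)(-1)\to\oh_Y$. Its Chern roots are $0$,
$\pm(u_1+u_2-p)$ and $\pm(u_1-u_2)$, so $s_1(E)=0$ and
$s_2(E)=2\eta-p^2$. The Pl\"ucker map embeds $\Lambda$ in $\PP(E)$ as a
divisor of twice the hyperplane class, and that class restricts to
$\sigma-p$. Hence
\[
\pi_*(\sigma-p)^{3+k}=2s_k(E).
\]
This gives $\pi_*$ on the powers of $\sigma$. Substituting
$2\tau=\sigma^2-p\sigma+p^2-\eta$ from \eqref{eta} gives it on the other
monomials:
\[
\begin{array}{c|cc|ccc|ccc}
 &\sigma^3&\sigma\tau&\sigma^4&\sigma^2\tau&\tau^2&
 \sigma^5&\sigma^3\tau&\sigma\tau^2\\ \hline
\pi_*&2&1&8p&3p&p&18p^2+4\eta&6p^2+\eta&2p^2
\end{array}
\]
Inserting these values in \eqref{A} yields the first three rows of the
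lemma. The same procedure expresses $A_1(p^5)$ as a combination of $p^3$
and $p\eta$, while $A_1(p^6)$ is a combination of $p^4$ and $p^2\eta$ by
Lemma~\ref{cohom}. The coefficients follow from self-adjointness:
$A_1(p^5)$ pairs with $p^3,p\eta$ to $14\cdot70,\ 14\cdot6$, and
$A_1(p^6)$ pairs with $p^2,\eta$ to $14\cdot17,\ 14\cdot2$.
\end{proof}

Put $P=286D^4+572D^3+424D^2+138D+17$.

\begin{lem}
\label{two}
The series $f=J_Y$ and $g=S(\eta)$ satisfy
\begin{align}
(D^3-3q)g&=2q(7D^2+5D+1)f,\label{e1}\\
\bigl(D^7-qP-cq^2(D+1)\bigr)f&=\tfrac{28}3q(7D^2+9D+3)g,\label{e2}
\end{align}
with $c=\frac13$.
\end{lem}

\begin{proof}
Apply \eqref{qde} to the products in Lemma~\ref{table}, using
$Dq=q(D+1)$. We find successively $S(p)=Df$, $S(p^2)=D^2f$ and
\begin{align*}
S(p\eta)&=Dg-2qf,\\
S(p^2\eta)&=D^2g-q(8D+2)f,\\
S(p^3)&=(D^3-17q)f,\\
S(p^4)&=\bigl(D^4-q(87D+17)\bigr)f,\\
S(p^5)&=\bigl(D^5-q(199D^2+104D+17)\bigr)f-28qg,\\
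S(p^6)&=\bigl(D^6-q(269D^3+303D^2+121D+17)+(1246-b)q^2\bigr)f\\
&\qquad-28q(2D+1)g .
\end{align*}
The two remaining products, $p*p^2\eta$ and $p*p^6$, give \eqref{e1} and
\eqref{e2} with $c=2b-\frac{8399}3$.

Associativity determines $c$. For the rest of this proof, all products
and powers are quantum products. Perform the same elimination in the
quantum ring, with $1,\eta,p$ in place of $f,g,D$. Since $p$ commutes
with $q$, only the terms of top degree appear:
\begin{equation}
\label{ring}
(p^3-3q)\eta=14qp^2,\qquad 3p^7-858qp^4-3cq^2p=196qp^2\eta .
\end{equation}
In degree $4$, quantum and classical products differ by multiples of
$qp$. So by Lemma~\ref{cohom} there is a constant $\kappa$ with
\[
14\eta^2=3p^4-\tfrac{182}3p^2\eta+\kappa qp .
\]
Multiply this by $p^3-3q$ and use the first relation in \eqref{ring}:
\[
196qp^2\eta=3p^7+\bigl(\kappa-9-\tfrac{2548}3\bigr)qp^4-3\kappa q^2p .
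\]
The elements $qp^4$ and $q^2p$ are linearly independent. Comparison with
the second relation in \eqref{ring} gives $\kappa=\frac13$ and
$c=\kappa$.
\end{proof}

\noindent{\em Remark.} The class $\gamma_2$ of \cite{T} is $2p^2+\eta$.
With this substitution and the value $b=1400$ just found,
Lemma~\ref{table} reproduces the eight numbers of \cite[Lemma~3]{T}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $w=1-3q$. Apply \eqref{hat} to Lemma~\ref{two}, writing
$q^2(D+1)=qDq$. The result is that $D^3$ annihilates the difference of
the two sides in each of the equations
\begin{align}
w\,\widehat g&=2q(7D^2+5D+1)\widehat f,\label{x1}\\
\bigl(D^4-qP-\tfrac13q^2(D+1)^4\bigr)\widehat f
&=\tfrac{28}3q(7D^2+9D+3)\widehat g.\label{x2}
\end{align}
Now $D$ multiplies the coefficient of $q^{p+d}$ by $p+d$, which is
invertible for $d>0$. For $d=0$ the two differences have coefficients
$\eta|_X$ and $p^4|_X$. Both vanish, the first because $H^4(X)=\QQ p^2$
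and $\int_Xp\eta=\int_Yp^4\eta=0$. So \eqref{x1} and \eqref{x2} hold.

Solve \eqref{x1} for $\widehat g$, substitute in \eqref{x2}, and multiply
by $w^3$. Since $D(q/w)=q/w^2$ and $D^2(q/w)=q(1+3q)/w^3$, Leibniz' rule
gives
\[
w^3(7D^2+9D+3)\circ\frac qw
=q\bigl(7w^2D^2+w(23-27q)D+19-24q+27q^2\bigr).
\]
Composing with $7D^2+5D+1$, we see that $\widehat f$ is annihilated by
\begin{align*}
\bigl[w^3(1-286q-\tfrac13q^2)-\tfrac{56}3q^2\cdot49w^2\bigr]&D^4\\
-\bigl[w^3(572q+\tfrac43q^2)+\tfrac{56}3q^2\cdot98w(2-3q)\bigr]&D^3\\
-\bigl[w^3(424q+2q^2)+\tfrac{56}3q^2(255-690q+657q^2)\bigr]&D^2\\
-\bigl[w^3(138q+\tfrac43q^2)+\tfrac{56}3q^2(118-216q+216q^2)\bigr]&D\\
-\bigl[w^3(17q+\tfrac13q^2)+\tfrac{56}3q^2(19-24q+27q^2)\bigr]&\,.
\end{align*}
On expanding the brackets, this is \eqref{PF}, row by row.

Write $\widehat f=\sum_kI_kp^k$. As $\widehat f$ is $q^p$ times a power
series with constant term $1$, the function $I_k$ has degree exactly $k$
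in $\ln q$. So $I_0,\dots,I_3$ is a basis of solutions of \eqref{PF}, and
$I_0,I_1$ are the only solutions normalized as in Theorem~\ref{main}. By
Theorem~\ref{ql}, the quotients $I_k/I_0$ are the components of
$J_X(\tilde q)$. They are therefore four independent solutions of the
fourth order operator \eqref{qd}. Any other choice of $I_2,I_3$ only
changes this basis by a constant invertible matrix.
\end{proof}

As a check, \eqref{x2} shows that the coefficient of $q^{p+1}$ in
$\widehat f$ is $P(p)/(p+1)^4=17+70p+42p^2-84p^3$. The mirror
transformation removes the first two terms, which leaves
$n_1=14\cdot42=588$ lines.

\end{document}
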